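\documentclass[12pt,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Determining non-unitary mixing and CP-violation from\\
muon disappearance at a Neutrino Factory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With non-unitary leptonic mixing, neutrino oscillations depend on 15
parameters. Whether a Neutrino Factory can disentangle them has so far been
studied with numerical scans and expansions. We solve this degeneracy problem
exactly, under explicit genericity conditions. For a beam that crosses the core
of a layered Earth, a single $\nu_\mu$ disappearance spectrum determines both
mass splittings, the mass ordering and the whole mixing matrix, up to complex
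conjugation. No $\tau$ detection and no prior on the size of the non-unitarity
are needed. All parameters enter independently at first order if and only if CP
is violated. In uniform matter the same channel has a continuous $U(1,1)$
degeneracy and, generically, an eightfold one that no zero-distance measurement
can lift. The golden channel reduces the latter to at most two solutions. These
results concern exact probabilities and are not a sensitivity forecast.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses call for an extension of the Standard Model, and the simplest
extensions add singlet fermions. If these are too heavy to be produced, the
$3\times3$ matrix $N$ that couples the light neutrinos to the charged leptons is
in general not unitary. This situation is described by the scheme of Minimal
Unitarity Violation (MUV)~\cite{MUV}. Oscillations then depend on two mass
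splittings and on 13 parameters of $N$, four of which are phases.

Antusch, Blennow, Fernandez-Martinez and L\'opez-Pav\'on~\cite{source} scanned
these 15 parameters for a Neutrino Factory with baselines of 4000~km and
7500~km, using electroweak bounds as priors. They found that matter effects make
$\nu_\mu$ disappearance very sensitive to one new parameter, the real part of
$\eps_{\tau\mu}$. The imaginary part required a near $\tau$ detector, and its
sign stayed ambiguous. With the full setup, no further degeneracy appeared in
the scanned region.

Later studies have refined the formalism~\cite{Blennow16,Minakata,Misconceptions},
derived bounds from data~\cite{DentonGehrlein,DeepCore}, and proposed a spectral
test of the $e$--$\mu$ unitarity triangle~\cite{Kitano}. They do not establish
how much of $N$ a given channel determines when all parameters are free, nor
which degeneracies are exact.

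Here we answer both questions for the disappearance channel, to all orders in
every parameter. We show that with a suitable baseline this channel alone
determines all 15 parameters up to CP conjugation. We also find all of its
degeneracies in uniform matter, and identify the one that survives the golden
channel.

\section{General introduction to non-unitary propagation}

We work in the mass basis and take $N$ to be invertible. The state produced with
the charged lepton $\alpha$ is the column vector $\nu_\alpha$ with components
$N^*_{\alpha j}$. We write $u=\nu_e/|\nu_e|$ and $v=\nu_\mu/|\nu_\mu|$. With
$x=1/(2E)$ and $D=\diag(m_1^2,m_2^2,m_3^2)$, the Hamiltonian
is~\cite{MUV,Misconceptions}
\begin{equation}
H(x)=xD+W,\qquad W=N^\dagger\diag(a,-b,-b)N=aX-bY,
\label{H}
\end{equation}
where
\begin{equation}
X=\nu_e\nu_e^\dagger,\qquad Y=\nu_\mu\nu_\mu^\dagger+\nu_\tau\nu_\tau^\dagger .
\end{equation}
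The coefficients $a=\sqrt2G_F(n_e-n_n/2)$ and $b=G_Fn_n/\sqrt2$ are positive in
the Earth, and $A=a+b$ is the usual matter potential.

We describe the Earth by any finite number of concentric shells, each of known
radius and known constant $n_e$ and $n_n$. The beam crosses $p$ shells, numbered
from the outside, and travels a total length $2\ell_s$ in shell $s$. Then
\begin{equation}
P_{\mu\mu}=|v^\dagger Sv|^2,\quad P_{e\mu}=|v^\dagger Su|^2,\quad
S=S_1\cdots S_pS_p\cdots S_1,\quad S_s=e^{-i\ell_sH_s}.
\label{P}
\end{equation}
Uniform matter is the case $p=1$. The antineutrino probabilities are the same
functions evaluated at $-x$.

We identify parameter points that differ by a relabelling of the mass
eigenstates, a common shift of the $m_j^2$, or a rephasing of the rows and
columns of $N$. We always choose phases so that $v_j\ge0$. The symbol $\equiv$
denotes equality up to a multiple of the unit matrix.

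Two symmetries of $P_{\mu\mu}$ are evident. Conjugation, $N\to N^*$, sends $S$
to $S^T$. The \emph{flip} $(D,W_s)\to(-D,-W_s)$ sends $S$ to $S^\dagger$. The
flip is a form of the generalised mass ordering degeneracy~\cite{Coloma},
although the flipped potentials need not come from any mixing matrix.

To interpret the results we use two standard parametrisations,
\begin{equation}
N=(1+\eps)U=TV .
\end{equation}
Here $U$ and $V$ are unitary, $\eps$ is Hermitian~\cite{FGLY}, and $T$ is lower
triangular with positive diagonal~\cite{Xing,Escrihuela}. One has
$V=U+\mathcal O(\eps)$, and $T_{\alpha\beta}\simeq2\eps_{\alpha\beta}$ below the
diagonal. We define $M=VDV^\dagger$.

Finally, we treat $G_F$ as known, as in Ref.~\cite{source}. If it is taken from
muon decay, only $G_F|\nu_e||\nu_\mu|$ is known, and the overall scale of $N$
drops out of the probabilities~\cite{Misconceptions}. Our results then apply to
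the rescaled matrix $N/\sqrt{|\nu_e||\nu_\mu|}$.

\section{Exact analysis and results}

Let $(D,N)$ be the true point. We say that $(D',N')$ \emph{reproduces} a
spectrum if $P'=\kappa P$ on some energy interval, at one baseline and for one
polarity. The constant $\kappa>0$ is a free normalisation. Unless stated
otherwise, the primed point is arbitrary.

We call the true point \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] $0<4|\Delta m^2_{21}|<|\Delta m^2_{31}|$, and $v_j\neq0$ for all $j$.
\item[(R2)] $\gamma_{sj}=\sum_{k\ne j}|(W_s)_{jk}|^2/\Delta m^2_{jk}\neq0$ for
all $s$ and $j$.
\item[(R3)] No off-diagonal element of any $W_{s+1}-W_s$ vanishes.
\item[(R4)] $\sum_{s,j}\ell_s\,d_{sj}\,m_j^2\neq0$ for every non-zero integer
array with $|d_{sj}|\le4$ and $\sum_jd_{sj}=0$.
\end{itemize}
These conditions are mild. For unitary mixing $W_s\equiv A_suu^\dagger$, so
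\[
\gamma_{sj}=A_s^2|u_j|^2\sum_{k\neq j}\frac{|u_k|^2}{\Delta m^2_{jk}} .
\]
The two terms have opposite signs only for the state of intermediate mass. There
they differ in size by more than a factor of 100, since
$|u_j|^2\simeq(0.68,0.30,0.02)$ and $|\Delta m^2_{21}/\Delta m^2_{31}|\simeq0.03$.
Thus (R1)--(R3) hold in a neighbourhood of the measured unitary point, provided
that adjacent shells have different $n_e$. For the measured splittings they hold
for almost every $N$, however far from unitary.

For $p=1$, (R4) follows from (R1). In general it excludes finitely many
baselines. To see this, let $h$ be the distance of the beam from the centre of
the Earth and $R_s$ the shell radii. By (R1), each sum in (R4) is a non-trivial
combination of the functions $\sqrt{R_s^2-h^2}$. These have distinct branch
points, so the sum is a non-zero algebraic function of $h$ and has finitely many
zeros.

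We now state the results and discuss their content. The remaining parts of the
proofs are in the Appendix.

\subsection{Determination of all parameters}

\noindent\textbf{Result 1.} \emph{Let the true point be regular, and let the beam
cross three shells whose points $(n_e,n_n)$ do not lie on a straight line.}
\begin{itemize}
\item[(a)] \emph{The only points that reproduce $P_{\mu\mu}$ are $(D,N)$ and
$(D,N^*)$.}
\item[(b)] \emph{The function $P_{\mu\mu}(E)$ and its derivatives with respect to
the 15 parameters are linearly independent if and only if $N$ cannot be rephased
to a real matrix.}
\end{itemize}

A beam through the core meets the hypothesis as soon as the model has two mantle
shells. In the model of Ref.~\cite{DeepCore}, for example, the mantle shells lie
on the line $n_n\simeq1.02\,n_e$, while the core has $n_n\simeq1.15\,n_e$.

The mechanism is as follows. We show in the Appendix that $P_{\mu\mu}$ fixes $v$,
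$D$ and all differences $W_t-W_s$. It does so up to multiples of the unit matrix,
one common conjugation and the flip. By Eq.~(\ref{H}), three non-collinear shells
then separate $X$ from $Y$. After conjugating $N'$ if necessary, we have
\begin{equation}
\sigma X'\equiv X,\qquad \sigma Y'\equiv Y,
\label{XY}
\end{equation}
where $\sigma=-1$ for a flipped solution and $\sigma=1$ otherwise.

The matrix $X-\sigma X'$ is a multiple of the unit matrix and has rank at most
two, so it vanishes. Since $X$ and $X'$ are positive semidefinite and non-zero,
$\sigma=1$. This fixes the mass ordering and the electron row. Both $Y$ and $Y'$
have smallest eigenvalue zero, so $Y'=Y$. For any vector $\eta\perp v$ with
$Y\eta\neq0$,
\begin{equation}
\nu_\tau\nu_\tau^\dagger=\frac{Y\eta\,\eta^\dagger Y}{\eta^\dagger Y\eta},\qquad
\nu_\mu\nu_\mu^\dagger=Y-\nu_\tau\nu_\tau^\dagger .
\label{rows}
\end{equation}
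This fixes the other two rows, although no electron or $\tau$ is ever observed.

Part (b) says that the Fisher matrix of the spectrum is non-singular whenever CP
is violated, even with a free normalisation. This includes unitary mixing with
$\sin\delta\neq0$. The standard phase thus makes the disappearance channel
respond linearly and independently to all three new phases' imaginary parts
$\Imag\eps_{\mu e}$, $\Imag\eps_{\tau e}$ and $\Imag\eps_{\tau\mu}$.

The choice between $N$ and $N^*$ can be made with the golden channel in the same
detector. By Eq.~(\ref{lead}), $P_{e\mu}$ distinguishes them whenever some
$\Imag(u_ju_k^*)\neq0$.

The change of composition along the path is essential. If $a/b$ is the same in
all shells, every $W_s$ is invariant under the $U(1,1)$ transformations
\begin{equation}
\begin{pmatrix}\sqrt a\,\nu_e\\ \sqrt b\,\nu_\tau\end{pmatrix}\to
\begin{pmatrix}\cosh\chi&e^{i\phi}\sinh\chi\\
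e^{-i\phi}\sinh\chi&\cosh\chi\end{pmatrix}
\begin{pmatrix}\sqrt a\,\nu_e\\ \sqrt b\,\nu_\tau\end{pmatrix},
\label{boost}
\end{equation}
and so is $P_{\mu\mu}$. A third flat direction comes from shifting $W$. For given
$v$ and $W$, one may vary $|\nu_\mu|$. The matrix
$a\nu_e\nu_e^\dagger-b\nu_\tau\nu_\tau^\dagger\equiv W+b|\nu_\mu|^2vv^\dagger$ is
then fixed, because its middle eigenvalue is zero. It determines $\nu_e$ and
$\nu_\tau$ up to phases and Eq.~(\ref{boost}).

As an extreme illustration, take $n_e=n_n$ and
\begin{equation}
N=\frac1{\sqrt8}\begin{pmatrix}\sqrt{15}&0&1\\0&2&0\\ \sqrt3&0&\sqrt5\end{pmatrix}U .
\end{equation}
Then $W=A\,U^\dagger\diag(1,0,0)U-A/4$ and $|\nu_e||\nu_\mu|=1$. This matrix has
exactly the standard $P_{\mu\mu}$ for every density profile, although its
zero-distance $\nu_e\to\nu_\tau$ probability is $5/8$.

\subsection{Degeneracies in uniform matter}

In uniform matter even $W$ is not unique. Its ambiguities are governed by the
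cubic polynomial
\begin{equation}
K(x)=\det\mathcal K(x),\qquad \mathcal K(x)=\big(v,\;H(x)v,\;H(x)^2v\big),
\end{equation}
whose leading coefficient is
$v_1v_2v_3\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$.

Let $z$ be a non-real root of $K$. The columns of $\mathcal K(z)$ span a proper
invariant subspace of $H(z)$. Hence $H(z)$ has a unit left eigenvector
$\psi^\dagger$ with $\psi^\dagger v=0$. Put $\Pi=\psi\psi^\dagger$,
$\Pi_\perp=1-\Pi$ and
\begin{equation}
G(x)=\Pi_\perp+\frac{x-z^*}{x-z}\,\Pi .
\label{G}
\end{equation}
For real $x$ this matrix is unitary and $Gv=v$. The block $\Pi H\Pi_\perp$ is
linear in $x$ and vanishes at $z$, so it equals $(x-z)\Pi D\Pi_\perp$. Therefore
\begin{equation}
GHG^\dagger=xD+\hat W,\qquad \hat W=W+(z-z^*)\,[\Pi,D].
\label{reflection}
\end{equation}
We call $W\to\hat W$ a \emph{reflection}. It preserves $P_{\mu\mu}$ at every
energy and baseline. After rescaling $x$, it does so for every uniform density of
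the same composition. It multiplies $K$ by $\det G$, and so replaces the root $z$
by $z^*$.

Setting $x=0$ in Eq.~(\ref{reflection}) shows that $\hat W$ is the potential of
\begin{equation}
\hat N=N\,G(0)^\dagger,\qquad\text{for which}\qquad
\hat N\hat N^\dagger=NN^\dagger .
\label{Nhat}
\end{equation}
Observables that are insensitive to the light neutrino masses depend only on
$NN^\dagger$. Hence neither zero-distance effects nor electroweak and rare decays
can tell $\hat N$ from $N$.

\medskip
\noindent\textbf{Result 2.} \emph{Let the matter be uniform and the true point
regular. Then $(D',N')$ reproduces $P_{\mu\mu}$ if and only if $v'=v$ and
$(D',W')\equiv\pm(D,\hat W)$, where $\hat W$ is obtained from $W$ by a finite,
possibly empty, sequence of reflections. If $K$ has $k$ non-real roots, and these
and their conjugates are $2k$ distinct numbers, there are exactly $2^k$ such
$\hat W$. The lower sign is impossible if, for both $N$ and $N'$, the ratio of
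the largest to the smallest singular value is at most $\sqrt2$.}
\medskip

The last condition holds for $\|\eps\|\le0.17$, in the operator norm.

The roots have a simple meaning. In an orthonormal basis $(e,\mu,\tau)$ whose
second vector is $v$, we have, up to a constant phase,
\begin{equation}
K=H_{\tau e}H_{e\mu}^2-H_{e\tau}H_{\tau\mu}^2
+(H_{\tau\tau}-H_{ee})H_{e\mu}H_{\tau\mu}.
\label{Kflavour}
\end{equation}
For unitary mixing $H\equiv xM+\diag(A,0,0)$. Then $K$ has a double root at zero
and a third root $z_\delta$, with
\begin{equation}
\Imag\frac{A}{z_\delta}=\Imag(M_{e\mu}M_{\mu\tau}M_{\tau e})
\left(\frac1{|M_{e\mu}|^2}+\frac1{|M_{\tau\mu}|^2}\right)\propto\sin\delta .
\end{equation}
Non-unitarity splits the double root. To first order, $W_{e\mu}=2a\eps_{e\mu}$
and $W_{\tau\mu}=-2b\eps_{\tau\mu}$. For $x=\mathcal O(\eps)$,
Eq.~(\ref{Kflavour}) becomes $-AH_{e\mu}H_{\tau\mu}+\mathcal O(\eps^3)$, so the
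small roots are
\begin{equation}
z_e=-\frac{2a\,\eps_{e\mu}}{M_{e\mu}}+o(\eps),\qquad
z_\tau=\frac{2b\,\eps_{\tau\mu}}{M_{\tau\mu}}+o(\eps).
\end{equation}
Thus the real sextic $|K(x)|^2$ has six distinct roots at some points. Its
discriminant is not identically zero, so this is true at almost all points, and
the degeneracy is generically eightfold. Near unitarity, the three reflections
separately reverse the signs of $\sin\delta$, $\Imag(\eps_{e\mu}/M_{e\mu})$ and
$\Imag(\eps_{\tau\mu}/M_{\tau\mu})$.

The sextic is the same for all solutions, and it is a perfect square if $N$ is
real. A simple root therefore excludes CP conservation, using far disappearance
data alone.

\subsection{The sign of $\boldsymbol{\Imag\eps_{\tau\mu}}$}

We now add the golden channel, still in uniform matter. Suppose that
\begin{equation}
(T_{\tau e},\,T_{\tau\mu})=\xi\,(M_{\tau e},\,M_{\tau\mu}),\qquad \Imag\xi\neq0 .
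\label{align}
\end{equation}
We then define the \emph{mirror} of $N$ by $\xi\to\xi^*$, with $V$ and the other
elements of $T$ fixed.

\medskip
\noindent\textbf{Result 3.} \emph{In uniform matter, $N$ and its mirror have the
same probabilities among $\nu_e$ and $\nu_\mu$, and the same zero-distance
effects in all flavours. Conversely, let the true point be regular, with all
$u_j\neq0$ and}
\begin{equation}
\max\big(|T_{\tau\mu}M_{e\tau}|,\,|T_{\tau e}M_{\tau\mu}|\big)
<T_{\tau\tau}|M_{e\mu}| .
\label{small}
\end{equation}
\emph{Let $N$ and $N'$ obey the singular value bound of Result 2 and have the
same $|\nu_e|$ and $|\nu_\mu|$. If $(D',N')$ reproduces both $P_{\mu\mu}$ and
$P_{e\mu}$, then $D'=D$, and either $N'=N$ or Eq.~(\ref{align}) holds and $N'$ is
the mirror of $N$.}
\medskip

The inequality (\ref{small}) holds for small $\eps$, and the two row norms are
the quantities that Ref.~\cite{source} takes from electroweak decays.

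For $\theta_{13}=\Delta m^2_{21}=0$ we have $M_{\tau e}=0$. Equation~(\ref{align})
then requires $T_{\tau e}=0$, and the mirror reverses $\Imag\eps_{\tau\mu}$. This
accounts for the two solutions in Fig.~2 of Ref.~\cite{source}. For the measured
parameters the ambiguity is still exact, but it lies at
$|T_{\tau e}/T_{\tau\mu}|\simeq\tan\theta_{13}/\sin\theta_{23}\simeq0.2$.

In uniform matter all $\nu_e$ and $\nu_\mu$ probabilities are therefore even in
$\Imag\xi$. At the unitary point, none of them responds linearly to this
CP-violating direction, and no zero-distance measurement can find its sign.
Result 1 shows that a core-crossing baseline restores a linear response, if
$\sin\delta\neq0$, without $\tau$ detection.

\section{Summary and discussion}

We have determined exactly what $\nu_\mu$ disappearance measures in the MUV
scheme. Along a generic core-crossing chord, one spectrum fixes all 15 parameters
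up to complex conjugation, or 14 if $G_F$ is taken from muon decay. With a
uniform composition three parameters are lost. If the density is also uniform, a
generically eightfold degeneracy appears in addition. Under the assumptions of
Result 3, the golden channel leaves only the mirror solution.

These results replace the numerical observation of Ref.~\cite{source}, made with
four channels and electroweak priors, by global statements. Result 1 needs one
channel and no priors. Other degeneracies of non-unitary mixing were found with
approximate probabilities in Refs.~\cite{Goswami,Miranda}. It is known that
matter effects carry information on the $\tau$
row~\cite{source,DentonGehrlein,DeepCore}, but to our knowledge it had not been
shown that they determine it. The spectral test of Ref.~\cite{Kitano} concerns
one unitarity triangle, whereas Result 1 covers all unitarity conditions. For
unitary mixing, Denton~\cite{Denton} showed that $\nu_e$ and $\nu_\mu$
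disappearance together can establish CP-violation.

Several ingredients have precursors. Equation~(\ref{boost}) extends to all orders
the first-order cancellation of $\eps_{e\tau}$ in isoscalar matter, discussed in
Ref.~\cite{Misconceptions}. That work also notes that $n_n\neq n_e$ restores some
sensitivity. The two-flavour sign ambiguity is familiar from non-standard
interactions~\cite{Kopp}, and the linear effect of $\Imag\eps_{\tau\mu}$ in
$\nu_\tau$ appearance was pointed out in Ref.~\cite{FGLY}. The matrix (\ref{G}) is
a dressing factor of soliton theory~\cite{ZS}. Plaumann and Vinzant~\cite{PV}
construct Hermitian pencils with a given smooth characteristic curve and a given
principal minor by choosing among conjugate points. Our reflections correspond to
such choices. The proof below is independent of that construction and also covers
the singular curve of unitary mixing.

Our results have clear limits. They assume exact spectra and a known step
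profile. We have performed no simulation, and we do not claim to improve the
numerical sensitivities of Ref.~\cite{source} or the electroweak
bounds~\cite{Bounds}. Since the compositions of core and mantle are similar, we
expect some directions to be measured only weakly. The results do show that,
within these assumptions, any further degeneracy found in a simulation is
approximate.

\appendix

\section{Reconstruction of the Hamiltonian from the oscillation probabilities}

The probabilities are entire functions of $x$. A relation $P'=\kappa P$ on an
interval therefore holds for all real $x$, and we may study it at large $x$.

We use the following fact. Let a finite sum $\sum_\omega g_\omega(x)e^{-i\omega x}$
vanish for large real $x$, where the $\omega$ are real and distinct and the
$g_\omega$ are meromorphic at infinity. Then every $g_\omega$ vanishes.
Otherwise, division by the highest power of $x$ would give a non-zero
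trigonometric polynomial that tends to zero. This is impossible, since its mean
square is positive. We refer to this fact as \emph{separation of frequencies}.

\subsection{Masses, eigenvalues and weights}
\label{app:weights}

Assume that the true point is regular and that $P'_{\mu\mu}=\kappa P_{\mu\mu}$.

\emph{Masses.} At large $x$, the elements of $W_s$ between states of different
mass contribute only $\mathcal O(1/x)$ to $S_s$. With $L=2\sum_s\ell_s$ and
$\Phi_j=2\sum_s\ell_s(W_s)_{jj}$, we get
\begin{equation}
S=\diag\big(e^{-im_j^2Lx-i\Phi_j}\big)+\mathcal O(1/x).
\label{lead}
\end{equation}
By (R1), the leading part of $P_{\mu\mu}$ has three distinct positive frequencies
$|\Delta m^2_{jk}|L$, with coefficients of modulus $v_j^2v_k^2$. If $D'$ were
degenerate, or some $v'_j$ were zero, the leading part of $P'_{\mu\mu}$ would
have at most one. Hence the three frequencies agree.

Three points on a line are fixed by their distances up to translation and
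reversal. After relabelling, shifting and, if necessary, flipping the primed
Hamiltonians, we thus have $D'=D$. The coefficients give
$v_j'^2=\sqrt\kappa\,v_j^2$, so $\kappa=1$ and $v'=v$. From here to
Eq.~(\ref{jumps}), we use only that the $W'_s$ are Hermitian.

\emph{Expansion in exponentials.} For large $|x|$, the eigenvalues of $H_s$ are
simple and have convergent expansions
\begin{equation}
\lambda_{sj}=m_j^2x+(W_s)_{jj}+\gamma_{sj}/x+\dots
\label{lambda}
\end{equation}
Their projectors $Q_{sj}$ are holomorphic at infinity and tend to the projectors
on the mass eigenstates. Put $S_s=\sum_j\zeta_{sj}Q_{sj}$ in Eq.~(\ref{P}). Then
$v^\dagger Sv$ becomes a polynomial $F(\zeta)$, homogeneous of degree two in the
variables of each shell. The physical values are
$\zeta_{sj}=e^{-i\ell_s\lambda_{sj}}$.

For real $x$ the coefficients of $F$ are real. Indeed, reversing a product of
projectors conjugates its expectation value and leaves its monomial unchanged.
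Therefore
\begin{equation}
P_{\mu\mu}=F(\zeta)F(1/\zeta)=\sum_nc_n(x)\,e^{-i\varphi_n(x)},\qquad
\varphi_n=\sum_{s,j}\ell_sn_{sj}\lambda_{sj},
\label{sum}
\end{equation}
where the $n_{sj}$ are integers with $|n_{sj}|\le2$ and $\sum_jn_{sj}=0$. The
$c_n$ are real for real $x$ and holomorphic at infinity. By (R4), the leading
slopes of the $\varphi_n$ are distinct. They are the same for the primed point,
so separation of frequencies gives
\begin{equation}
c_ne^{-i\varphi_n}=c'_ne^{-i\varphi'_n}\qquad\text{for every }n .
\label{termwise}
\end{equation}

\emph{Eigenvalues.} Choose one index $j_s$ in each shell. The coefficient of
$\prod_s\zeta_{sj_s}^2$ in $F$ is
\begin{equation}
C_j=|Q_{pj_p}\cdots Q_{1j_1}v|^2
=v^\dagger Q_{1j_1}v\prod_{s<p}\tr\big(Q_{sj_s}Q_{s+1,j_{s+1}}\big).
\end{equation}
The trace $\tr(Q_{sj}Q_{s+1,k})$ tends to one for $j=k$. For $j\ne k$ its leading
term is $|(W_{s+1}-W_s)_{jk}|^2/(x\Delta m^2_{jk})^2$. By (R1) and (R3), $C_j>0$
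at large $x$, while $C'_j\ge0$ in any case.

Now choose $k_s\neq j_s$ in every shell. The monomial
$\prod_s\zeta_{sj_s}^2/\zeta_{sk_s}^2$ arises in Eq.~(\ref{sum}) in only one way,
with $c_n=C_jC_k>0$ and $c_n'\ge0$. For these $n$, Eq.~(\ref{termwise}) makes
$\varphi_n-\varphi'_n$ a constant multiple of $2\pi$.

In one shell $s$, replace $j_s$ by the third index and subtract the two
relations. This shows that
$(\lambda'_{sj}-\lambda_{sj})-(\lambda'_{sl}-\lambda_{sl})$ is constant for all
$j$ and $l$. The sum $\sum_j(\lambda'_{sj}-\lambda_{sj})=\tr(W'_s-W_s)$ is also
constant. Hence $\lambda'_{sj}=\lambda_{sj}+\alpha_{sj}$ with constants
$\alpha_{sj}$.

The cubic $\det(\lambda-H_s(x))$ is irreducible in $(x,\lambda)$. Otherwise it
would have a linear factor, and one $\gamma_{sj}$ in Eq.~(\ref{lambda}) would
vanish, contrary to (R2). This cubic shares the branch $\lambda_{s1}(x)$ with
$\det(\lambda+\alpha_{s1}-H'_s(x))$. Both are monic in $\lambda$, so they
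coincide. Matching their branches by slope gives $\alpha_{sj}=\alpha_{s1}$, and a
shift of $W'_s$ removes this constant. Equation~(\ref{termwise}) then gives
$c'_n=c_n$ for all $n$. Thus, for large real $x$,
\begin{equation}
\lambda'_{sj}=\lambda_{sj},\qquad
F'(\zeta)F'(1/\zeta)=F(\zeta)F(1/\zeta)\quad\text{for all }\zeta .
\label{all}
\end{equation}

\emph{Weights.} Let $\rho_{sj}=v^\dagger Q_{sj}v$, which tends to $v_j^2>0$.
Setting $\zeta=1$ outside shell $s$ gives $F=\sum_j\rho_{sj}\zeta_{sj}^2$. By
Eq.~(\ref{all}) the products $\rho_{sj}\rho_{sk}$ with $j\neq k$ agree, and so
$\rho'_{sj}=\rho_{sj}$.

We call the vectors $Q_{sj}v/\sqrt{\rho_{sj}}$ the \emph{adapted basis} of shell
$s$. In this orthonormal basis $H_s$ is diagonal and $v$ has components
$\sqrt{\rho_{sj}}$. It tends to the mass basis as $x\to\infty$.

\subsection{Proof of Result 1}

\emph{Part (a).} Fix two shells $s<t$ and a large real $x$. Let $B$ be the matrix
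of $H_t$ in the adapted basis of shell $s$. Define
\[
y_j=\sqrt{\rho_{sj}}\,\zeta_{sj},\qquad q=y^Ty,\qquad
f_k=y^TB^ky=y^T\Real(B^k)\,y .
\]
A tilde denotes the substitution $y_j\to\rho_{sj}/y_j$, and real and imaginary
parts of matrices are taken element by element. Set
$\zeta_{tj}^2=e^{-i\theta\lambda_{tj}}$, and $\zeta=1$ in the shells other than
$s$ and $t$. Then $F=y^Te^{-i\theta B}y$, and
\begin{equation}
F(\zeta)F(1/\zeta)=q\tilde q+i\theta\,(q\tilde f_1-f_1\tilde q)
+\theta^2\Big[f_1\tilde f_1-\tfrac12(q\tilde f_2+f_2\tilde q)\Big]
+\mathcal O(\theta^3).
\label{theta}
\end{equation}

Let $d_k=f'_k-f_k$. At order $\theta$, Eq.~(\ref{all}) gives
$q\tilde d_1=d_1\tilde q$. The complex cone $q=0$ is irreducible. On it,
$\tilde q=\sum_j\rho_{sj}^2/y_j^2$ does not vanish identically, as one sees by
taking $y_3$ small with $y_1=1$. Hence the quadratic form $d_1$ vanishes on the
cone and is a constant multiple of $q$. Since $B$ and $B'$ have the same
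eigenvalues, the matrix of $d_1$ is traceless, and $d_1=0$.

At order $\theta^2$ we then have $q\tilde d_2=-d_2\tilde q$, and the same
argument gives $d_2=0$. Since $\Real(B^2)=(\Real B)^2-(\Imag B)^2$, the matrices
$\Real B$ and $(\Imag B)^2$ agree with the primed ones.

Now $B-\diag(\lambda_{sj})$ represents $W_t-W_s$ in the adapted basis. Write
$I_{st}=\Imag(W_t-W_s)$ in the mass basis and let $x\to\infty$. We obtain
\begin{equation}
\Real(W'_t-W'_s)=\Real(W_t-W_s),\qquad (I'_{st})^2=I_{st}^2 .
\label{jumps}
\end{equation}
A real antisymmetric matrix $I_{jk}=\epsilon_{jkl}r_l$ has $I^2=rr^T-|r|^2$, which
determines $rr^T$. Hence $I'_{st}=\pm I_{st}$.

For the three shells of the hypothesis, the three matrices $I_{st}$, taken
cyclically, sum to zero. So do the primed ones. If one of the three signs differs
from the other two, the corresponding $I_{st}$ vanishes and its sign may be
changed. We can therefore take all signs equal, and then positive after
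conjugating $N'$ if necessary.

Undoing the shifts and the flip, we have $\sigma(W'_t-W'_s)\equiv W_t-W_s$ for
these three shells. Their differences of $(a,b)$ span the plane, so
Eq.~(\ref{XY}) follows. The argument leading to Eq.~(\ref{rows}) completes
part (a).

\emph{Part (b).} If $N$ is real, the symmetry $N\to N^*$ makes the derivatives in
the imaginary directions vanish. Suppose then that $N$ cannot be made real, and
that $\dot\kappa P_{\mu\mu}+\dot P_{\mu\mu}=0$ for some first-order variation,
denoted by a dot.

Differentiating Eq.~(\ref{sum}) and separating frequencies gives
$\dot\kappa c_n+\dot c_n-ic_n\dot\varphi_n=0$. Since $\sum_nc_n=1$, the real part
yields $\dot\kappa=0$ and $\dot c_n=0$. The imaginary part yields
$\dot\varphi_n=0$ whenever $c_n>0$. As in App.~\ref{app:weights}, it follows that
$\dot\lambda_{sj}=\dot\lambda_{sl}$. After removing the traces of $\dot D$ and
$\dot W_s$, we have $\dot\lambda_{sj}=0$ and $\dot D=0$. From $\dot c_n=0$ we also
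get $\dot\rho_{sj}=0$, and so $\dot v=0$.

The argument after Eq.~(\ref{theta}) now applies with $d_k=\dot f_k$. The adapted
basis is jointly analytic in $1/x$ and the parameters, so we may again let
$x\to\infty$. Thus $\Real(W_t-W_s)$ and $I_{st}^2$ are stationary. If
$I_{st}\neq0$, stationarity of $rr^T$ implies $\dot r=0$.

The three matrices $I_{st}$ cannot all vanish. Otherwise $X$ and $Y$ would be
real and, by Eq.~(\ref{rows}), $N$ could be made real. As they sum to zero, at
least two are non-zero. Two independent differences $W_t-W_s$ are therefore
stationary, which gives $\dot X\equiv0$ and $\dot Y\equiv0$.

Finally, $X$ is recovered from any shift of it by subtracting the mean of the two
smallest eigenvalues, and $Y$ by subtracting the smallest. Both operations are
smooth, because the largest eigenvalue of $X$ and the smallest of $Y$ are simple.
Equation~(\ref{rows}) is smooth as well. Hence all three matrices
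$\nu_\alpha\nu_\alpha^\dagger$ are stationary, and the variation is trivial.

\subsection{Proof of Result 2}

Sufficiency was shown in the main text. For necessity, apply
App.~\ref{app:weights} with $p=1$, including the possible flip and shift. Let
$G(x)$ now be the unitary matrix that maps the adapted basis of $H$ to that of
$H'$. Since eigenvalues and weights agree,
\begin{equation}
Gv=v,\qquad GH=H'G,\qquad G=\mathcal K'\mathcal K^{-1},\qquad G(\infty)=1 .
\label{intertwine}
\end{equation}
The third relation follows from the first two and shows that $G$ is rational.
Unitarity then extends to the identity $G(x)=[G(x^*)^{-1}]^\dagger$.

A pole $z$ of $G$ must therefore satisfy both $K(z)=0$ and $K'(z^*)=0$. It cannot
be real, because $G$ is bounded on the real axis. Suppose that no non-real $z$
satisfies both equations. Then $G$ has no poles and is bounded at infinity, so
$G=1$ and $W'=W$.

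In general, apply reflections to $W$ and to $W'$ until all roots of both cubics
lie in the closed upper half-plane. This preserves the form of
Eq.~(\ref{intertwine}), so the two resulting potentials are equal. The inverse of
a reflection is the reflection with the same $\psi$ at $z^*$. Hence $W'$ is
obtained from $W$ by reflections.

Under the hypothesis on the roots, reflections produce exactly $2^k$ different
cubics, and none of these has a conjugate pair of non-real roots. By the pole
argument, each cubic belongs to exactly one potential.

It remains to exclude the flip. Let $w_1\ge w_2\ge w_3$ be the eigenvalues of
$W$. Ostrowski's theorem~\cite{HJ} states that, for Hermitian $J$ and invertible
$N$, each ordered eigenvalue of $N^\dagger JN$ is the corresponding eigenvalue of
$J$ times a factor $\vartheta_i$ between the extreme eigenvalues of $N^\dagger N$.
The singular value bound gives $2\vartheta_2\ge\vartheta_3$, so
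\begin{equation}
w_1-2w_2+w_3=a\vartheta_1+b\,(2\vartheta_2-\vartheta_3)>0 ,
\end{equation}
and likewise for $W'$. This quantity is unchanged by shifts and reflections, but
changes sign under $W\to-W$. The lower sign is thus impossible.

\subsection{Proof of Result 3}

We use the basis given by the columns of $V^\dagger$, in which
$H=xM+T^\dagger\diag(a,-b,-b)T$. Its first vector is $u$, and its third is
orthogonal to both $u$ and $v$. We have
\begin{equation}
H_{\tau\alpha}=xM_{\tau\alpha}-b\,T_{\tau\tau}T_{\tau\alpha},\qquad \alpha=e,\mu .
\label{Htau}
\end{equation}
Equation~(\ref{align}) says that these two elements share the non-real root
$z=bT_{\tau\tau}\xi$. The third basis vector then serves as $\psi$ in
Eq.~(\ref{G}), and $G$ fixes both $u$ and $v$. Equation~(\ref{Nhat}) gives
$\hat N=T\diag(1,1,z/z^*)V$, which becomes the mirror when its $\tau$ row is
multiplied by $z^*/z$. This proves the first statement.

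For the converse, Result 2 excludes the flip, so $D'=D$ and
Eq.~(\ref{intertwine}) holds. Let $g_j=v^\dagger Q_ju$ and
$g'_j=v^\dagger Q_jG^\dagger u'$. Separation of frequencies in $P_{e\mu}$ gives
$g'_jg_k'^*=\kappa g_jg_k^*$ for $j\neq k$. All $g_j$ are non-zero at large $x$,
so the $g'_j$ are a common multiple of the $g_j$. Since $Q_ju=g_jQ_jv/\rho_j$, the
unit vectors $G^\dagger u'$ and $u$ differ by a phase. Letting $x\to\infty$, we
may take $u'=u$.

Thus $u$ and $v$ are eigenvectors of the unitary matrix $G$, and
$G=\diag(\beta_e,1,\beta_\tau)$. Each $\beta$ is rational, has unit modulus on the
real axis and tends to one at infinity. It therefore equals one or has a non-real
pole.

We first show that $\beta_e=1$. If $T_{\mu e}\neq0$, this holds because $u$ and
$v$ are not orthogonal. If $T_{\mu e}=0$, then
$H_{e\mu}=xM_{e\mu}-bT_{\tau e}^*T_{\tau\mu}$. The elements
\[
H'_{e\mu}=\beta_eH_{e\mu},\qquad H'_{\tau\mu}=\beta_\tau H_{\tau\mu},\qquad
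H'_{e\tau}=(\beta_e/\beta_\tau)H_{e\tau}
\]
are polynomials. A pole of $\beta_e$ is thus a root of $H_{e\mu}$. It is also a
root of $H_{\tau\mu}$ if $\beta_\tau$ has a pole there, and of $H_{e\tau}$
otherwise. Eliminating this non-zero root gives, respectively,
\[
T^*_{\tau e}M_{\tau\mu}=T_{\tau\tau}M_{e\mu}\qquad\text{or}\qquad
T_{\tau\mu}M_{e\tau}=T_{\tau\tau}M_{e\mu}.
\]
Both contradict Eq.~(\ref{small}), so $\beta_e=1$.

It follows that $\beta_\tau H_{\tau e}$ and $\beta_\tau H_{\tau\mu}$ are
polynomials. The elements $M_{\tau e}$ and $M_{\tau\mu}$ are not both zero, since
no eigenvector of $D$ is orthogonal to $v$. Hence either $\beta_\tau=1$, or its
only pole is a simple one at a common root $z$ of the two elements (\ref{Htau}).
In the second case Eq.~(\ref{align}) holds and $\beta_\tau=(x-z^*)/(x-z)$.

In both cases $W'\equiv\hat W$, where $\hat N$ is $N$ or its mirror. The $e$ and
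$\mu$ rows of $N'$ and $\hat N$ agree, because their directions and norms do.
Hence $\nu'_\tau\nu_\tau'^\dagger-\hat\nu_\tau\hat\nu_\tau^\dagger$ is a multiple
of the unit matrix. Its rank is at most two, so it vanishes and $N'=\hat N$.

\end{document}
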